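\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\arabic*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
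\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Quantum sets and depth for plumbing graphs]{Quantum sets and exact depth for plumbing graphs of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Gukov's quantum modularity conjecture for positive definite plumbing trees, in the higher depth form given to it by Bringmann, Mahlburg, and Milas. For every unimodular tree with $r$ nodes, the series $\widehat Z$ has a radial limit at each root of unity, and these limits form a quantum modular form, in general of mixed weight. Its depth is exactly $r$ if the tree is reduced. Without unimodularity the conjecture is false as stated: we give two series $\widehat Z_{\b a}$ that diverge at every root of unity. It is true for all trees if limits are replaced by finite parts, and it is true on a dense set of rationals if the determinant is odd or $\b a$ is self-conjugate.
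\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Lawrence and Zagier \cite{LZ} found that the Witten--Reshetikhin--Turaev (WRT) invariants of the Poincar\'e sphere are the radial limits of a false theta function. The resulting function on $\Q$ is modular up to a real-analytic error, and it became a model for Zagier's \emph{quantum modular forms} \cite{Za2}. Gukov, Pei, Putrov, and Vafa \cite{GPPV} later attached $q$-series $\widehat Z_{\b a}(q)$ to every plumbing tree whose matrix $M$ is definite, and Gukov conjectured that all of them are quantum modular.

Bringmann, Mahlburg, and Milas \cite{BMM1} proved this for unimodular $3$-leg star graphs (see also \cite{CCFGH}). For stars with more legs they wrote a related series $Z(q)$ as a sum of derivatives of quantum modular forms, and they left open whether $Z(q)$ has a dense quantum set. In \cite{BMM2} they treated the unimodular {\tt H}-graphs with six vertices, using the higher depth forms of \cite{BKM}, and they refined the conjecture as follows. A \emph{node} is a vertex of degree at least three.

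\begin{conjecture}[{\cite[Conjecture 1.4]{BMM2}}]\label{C:main}
For a positive definite plumbing tree with $r$ nodes, the radial limits of $\widehat Z_{\b a}(q)$ give a quantum modular form of depth $r$ on a subset of $\Q$. If $M$ is unimodular, then this subset is all of $\Q$.
\end{conjecture}

Three questions are involved: how the series transforms, where its limits exist, and what the depth is. The first is well understood. Building on \cite{BN}, Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN} completed false theta functions of any rank, and observed that quantum modularity follows provided that the limits at rationals are finite. Murakami \cite{Mu2} obtained the transformation of such functions under $\tau\mapsto-\frac1\tau$, and asymptotic expansions at rationals in which negative powers are allowed.

Less is known about the second question. Murakami \cite{Mu1} proved that a certain linear combination of the $\widehat Z_{\b a}$ tends to the WRT invariant as $\tau\to\frac1k$, but left open the convergence of the individual series. Andersen, Han, Li, Misteg\aa rd, Sauzin, and Sun \cite{AHLMSS} obtained the quantum set $\Q$ for unimodular $n$-leg stars, with depth at most $n-2$. As for the third question, the results that we know of are upper bounds.

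\subsection{Statement of the results}

Throughout, $G$ is a tree with $N$ vertices and $r\ge1$ nodes, its matrix $M$ is positive definite, and $D:=\det(M)$. A \emph{leg} is a component of the complement of the nodes that contains a leaf. We call $G$ \emph{reduced} if the submatrix of $M$ belonging to each leg has determinant at least two. This is a normalization, because a leg of determinant one can be blown down without changing the manifold or its invariants \cite{GM}.

Set $\cZ_{\b a}(\tau):=q^{c_M}\widehat Z_{\b a}(q)$, where $q:=e^{2\pi i\tau}$ and $c_M\in\Q$ is given in \eqref{E:cM}. At each $x\in\Q$ this function has an asymptotic expansion in powers of $(\tau-x)^{1/2}$. We denote its constant term by $f_{\b a}(x)$ and call it the \emph{finite part}. We say that $\cZ_{\b a}$ is \emph{regular} at $x$ if the expansion lies in $\C[[\tau-x]]$. In that case $f_{\b a}(x)$ is the radial limit.

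Our first theorem proves the unimodular part of Conjecture \ref{C:main} and shows that it is optimal. As in \cite{BMM1}, nodes of degree greater than three lead to sums and derivatives of forms of different weights. We then speak of \emph{mixed weight} (see Section \ref{S:QMF}).

\begin{theorem}\label{T:uni}
Suppose that $M$ is unimodular.
\begin{enumerate}
\item The function $\cZ_{\b a}$ is regular at every rational number. Its radial limits form a quantum modular form of mixed weight and depth at most $r$ with quantum set $\Q$. If all nodes have degree three, then this holds with the single weight $\frac r2$.
\item If $G$ is reduced, then the depth is exactly $r$. It cannot be lowered by shrinking the group or the quantum set, nor by replacing real-analytic functions with functions that are merely continuous on a dense open subset of $\R$.
\item If $G$ is a reduced $n$-leg star and a single weight is required, then the least possible depth is $\lfloor\frac n2\rfloor$.
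\end{enumerate}
\end{theorem}

Our second theorem concerns arbitrary determinants. Fractions $\frac hk$ are always in lowest terms with $k>0$.

\begin{theorem}\label{T:gen}
\begin{enumerate}
\item For all $M$ and $\b a$, the finite part $f_{\b a}$ is a quantum modular form of mixed weight and depth at most $r$ with quantum set $\Q$, for a congruence subgroup. If all nodes have degree three, then this holds with the single weight $\frac r2$.
\item The function $\cZ_{\b a}$ is regular at $\frac hk$ if $D$ is odd and $k\equiv2\pmod 4$. It is also regular at $\frac hk$ if $\b a\in M\Z^N$ and $4D\mid k$. In both cases the radial limits therefore form a quantum modular form on a dense subset of $\Q$.
\item There are an {\tt H}-graph and a $7$-leg star graph, each with a class $\b a$, such that $|\widehat Z_{\b a}(q)|\to\infty$ as $q$ tends radially to any root of unity.
\end{enumerate}
\end{theorem}

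The question left open in \cite{BMM1} thus has a positive answer for every tree.

\begin{corollary}\label{C:Z}
The radial limits of $q^{2c_M}Z(q)$ exist on $\{\frac hk:8D\mid k\}$, and they form a quantum modular form of mixed weight and depth at most $r$ on this set.
\end{corollary}

\begin{remarks}
(1) By Theorem \ref{T:uni} (2), the original depth one conjecture fails for every reduced unimodular tree that is not a star. By part (3), mixed weights cannot be avoided in Conjecture \ref{C:main}.

(2) The quantum sets in Theorem \ref{T:gen} (3) are empty, which disproves the first part of Conjecture \ref{C:main}. For these manifolds the convergence asserted in the radial limit conjecture (see \cite[Conjecture 1.1]{Mu1}) also fails at every level.

(3) Theorem \ref{T:gen} (1) is close to the results of \cite{BKMN,Mu2}, and our proof uses the completion from \cite{BN,BKMN}. We give the details because the lower bounds depend on the exact shape of the transformation law. The main new statements are Theorem \ref{T:uni} and Theorem \ref{T:gen} (2) and (3).
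\end{remarks}

Section 2 contains the definitions, and Section 3 expresses $\cZ_{\b a}$ through false theta functions. Their transformation law is derived in Section 4. Section 5 deals with radial limits and Section 6 with lower bounds for the depth. The two counterexamples are computed in Section 7, and Section 8 lists some remaining questions.

\section{Definitions and notation}

\subsection{The quantum invariant}

We write $e(x):=e^{2\pi ix}$ and set $\sgn(0):=0$. The matrix $M=(m_{vj})$ is symmetric and integral. Off the diagonal, $m_{vj}=-1$ if $v$ and $j$ are adjacent, and $m_{vj}=0$ otherwise. Let $\b\delta:=(\deg(v))_v$. For $\b a\in\b\delta+2\Z^N$, the contour integral in \cite{GPPV,BMM1} equals
\begin{equation}\label{E:Zhat}
\widehat Z_{\b a}(q)=q^{\frac{\tr(M)-3N}4}\sum_{\b\ell\in\b a+2M\Z^N}F(\b\ell)\,q^{\frac14\b\ell^TM^{-1}\b\ell},\qquad F(\b\ell):=\prod_vF_v(\ell_v).
\end{equation}
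Here $F_v(m)$ is the average of the coefficients of $w^{-m}$ in the Laurent expansions of $(w-w^{-1})^{2-\deg(v)}$ for $0<|w|<1$ and for $|w|>1$. It vanishes unless $m\equiv\deg(v)\pmod2$. At a leaf the only nonzero values are $F_v(\pm1)=\mp1$, and in degree two the only one is $F_v(0)=1$. At a node of degree $n$, the binomial theorem gives, for $m\equiv n\pmod 2$,
\begin{equation}\label{E:Pn}
F_v(m)=\tfrac12\sgn(m)P_n(m),\qquad P_n(m):=\binom{\frac{m+n-4}2}{n-3}.
\end{equation}
The polynomial $P_n$ has degree $n-3$ and parity $(-1)^{n-3}$. It vanishes if $m\equiv n\pmod2$ and $|m|<n-2$.

The series $Z(q)$ of \cite{BMM1} is obtained by summing over $M\Z^N$ in \eqref{E:Zhat} and replacing $q$ with $q^2$. Since $F$ is supported on $\b\delta+2\Z^N$,
\begin{equation}\label{E:Zsum}
Z(q)=\sum_{\b a}\widehat Z_{\b a}\left(q^2\right),
\end{equation}
where $\b a$ runs through the \emph{self-conjugate} classes, that is, through $(\b\delta+2\Z^N)\cap M\Z^N$ modulo $2M\Z^N$.

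\subsection{Quantum modular forms}\label{S:QMF}

Let $\Gamma$ be a subgroup of finite index in $\Gamma(4)$, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$. With $\theta(\tau):=\sum_{n\in\Z}q^{n^2}$, put
\[
j_\gamma(\tau):=\frac{\theta(\gamma\tau)}{\theta(\tau)},\qquad J_\gamma(\tau):=\sgn(c\re(\tau)+d)\,j_\gamma(\tau),\qquad f|_\kappa\gamma:=J_\gamma^{-2\kappa}\cdot(f\circ\gamma)\quad\left(\kappa\in\tfrac12\Z\right).
\]
Then $J_\gamma(\tau)^2=c\tau+d$, and $J_\gamma$ extends holomorphically across $\R\setminus\{-\frac dc\}$. On the real line it is an automorphy factor.

A \emph{quantum set} $\cS$ is a nonempty intersection of $\Q$ with a $\Gamma$-invariant subset of $\mathbb P^1(\Q)$. It is dense in $\R$. Let $\cO$ be the ring of functions that are real-analytic outside a finite subset of $\R$. Functions that agree outside a finite set are identified. Starting from $\cP_0:=\cM_0:=\cO$, we make two recursive definitions.

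Following \cite{BKM}, a function $f:\cS\to\C$ is a \emph{quantum modular form of weight $\kappa$ and depth at most $r$} if $f|_\kappa\gamma-f\in\cP_{r-1}$ for all $\gamma\in\Gamma$. We let $\cP_r$ be the $\cO$-span of these forms, for all weights.

A \emph{chain of depth at most $r$} is a finite sequence of functions $f_1,\dots,f_s:\cS\to\C$, with weights $\kappa_i\in\frac12\Z$ that are congruent modulo $1$, such that
\[
f_i|_{\kappa_i}\gamma-f_i\in\sum_{j<i}\C(x)f_j+\cM_{r-1}\qquad(\gamma\in\Gamma).
\]
This is the way in which the successive derivatives of a form transform. A \emph{quantum modular form of mixed weight and depth at most $r$} is a linear combination of members of such chains, and $\cM_r$ is the $\cO$-span of these forms. The spaces $\cP_r\subset\cM_r$ increase with $r$ and are stable under $\Gamma$.

\section{Preliminaries}

\subsection{False theta functions}

We call $\chi:\Q^\rho\to\C$ \emph{periodic} if it is a linear combination of indicator functions of cosets of full lattices. A \emph{datum} $u$ of \emph{rank} $\rho$ and \emph{degree} $m$ consists of a positive definite rational inner product on $\Q^\rho$, a periodic function $\chi$, and a nonzero homogeneous polynomial $P$ of degree $m$. Its \emph{weight} is $\frac\rho2+m$. Let $\sigma(\b\xi):=\prod_j\sgn(\xi_j)$, and let $\widetilde\sigma(\b\xi)$ be the mean of $\sigma$ over a small ball around $\b\xi$ for the given inner product. Thus
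\begin{equation}\label{E:sigma}
\widetilde\sigma(\b\xi)=c_I\prod_{j\notin I}\sgn(\xi_j),\qquad I:=\{j:\xi_j=0\},
\end{equation}
with constants $c_I$ and $c_\emptyset=1$. Define
\[
\Psi_u(\tau):=\sum_{\b\xi\in\Q^\rho}\chi(\b\xi)P(\b\xi)\widetilde\sigma(\b\xi)\,q^{\frac12|\b\xi|^2},
\]
and extend $\Psi$ linearly to formal combinations of data. In rank zero, $\Psi_u$ is a constant.

\begin{lemma}\label{L:asymp}
Let $x\in\Q$. As $\tau\to x$ in any sector $\varepsilon\le\arg(\tau-x)\le\pi-\varepsilon$, there is an expansion
\[
\Psi_u(\tau)\sim\sum_{\nu\in\frac12\Z,\ \nu\ge-\frac{\rho+m}2}C_\nu(u;x)(\tau-x)^\nu.
\]
\end{lemma}

\begin{proof}
Write $\tau=x+te^{i\varphi}$. The function $\chi(\b\xi)e(\frac x2|\b\xi|^2)$ is periodic. We split the sum according to the signs of the coordinates and their residue classes. Each piece is a constant times $t^{-m/2}\sum g_\varphi(\sqrt t\,\b\xi)$, where $g_\varphi(\b\xi):=P(\b\xi)\exp(\pi ie^{i\varphi}|\b\xi|^2)$ and each $\xi_j$ is zero or runs through a one-sided arithmetic progression. The $g_\varphi$ form a bounded family of Schwartz functions. Euler--Maclaurin summation in each variable (see \cite{Za1}) therefore gives an expansion in powers of $\sqrt t$, uniformly in $\varphi$. Since $\Psi_u$ is holomorphic, each term is holomorphic and homogeneous in $\tau-x$, and so it is a multiple of a power of $\tau-x$.
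\end{proof}

\subsection{Reduction to the nodes}

List the nodes first and write $M=\left(\begin{smallmatrix}M_1&M_2\\M_2^T&M_3\end{smallmatrix}\right)$. The matrix $B:=M_1-M_2M_3^{-1}M_2^T$ is positive definite. For a leaf $i$, let $p_i$ be the determinant of its leg, and write $i\to v$ if this leg is attached to the node $v$. Put
\begin{equation}\label{E:cM}
c_M:=\frac14\Big(3N-\tr(M)-\sum_{i\text{ leaf}}\left(M_3^{-1}\right)_{ii}\Big).
\end{equation}
If $F(\b\ell)\ne0$, then $\b\ell$ vanishes at the vertices of degree two, and $\ell_i=\varepsilon_i\in\{\pm1\}$ at the leaves. Each block of $M_3$ contains at most one leaf, and the entry of $M_3^{-1}$ joining the two ends of a leg is $\frac1{p_i}$. Block inversion of $M$ now gives
\begin{equation}\label{E:nodes}
\cZ_{\b a}(\tau)=\sum_{\b\ell\in\b a+2M\Z^N}F(\b\ell)\,q^{\frac14\b\xi^TB^{-1}\b\xi},\qquad \xi_v:=\ell_v+s_v(\b\varepsilon),\qquad s_v(\b\varepsilon):=\sum_{i\to v}\frac{\varepsilon_i}{p_i}.
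\end{equation}
For fixed $\b\varepsilon$, the vectors $\b\xi\in\Q^r$ with $\b\ell\in\b a+2M\Z^N$ form a coset of a lattice, or there are none. On this set let
\[
\phi_{\b\varepsilon}(\b\xi):=2^{-r}\prod_i(-\varepsilon_i)\prod_vP_{\deg(v)}(\xi_v-s_v(\b\varepsilon)),
\]
and extend $\phi_{\b\varepsilon}$ by zero. Put $|\b\xi|^2:=\frac12\b\xi^TB^{-1}\b\xi$. Expanding $\sum_{\b\varepsilon}\phi_{\b\varepsilon}$ in monomials with periodic coefficients defines a sum $u_{\b a}$ of data of rank $r$.

\begin{lemma}\label{L:decomp}
The difference $\cZ_{\b a}-\Psi_{u_{\b a}}$ is a finite sum of terms $q^c\Psi_u$, where $c\in\Q$ and $u$ has rank less than $r$. If all nodes have degree three, then all data involved have degree zero. If $G$ is reduced, $r\ge2$, and $D$ is odd, then $\cZ_{\b a}=\Psi_{u_{\b a}}$.
\end{lemma}

\begin{proof}
By \eqref{E:Pn} and \eqref{E:nodes}, we have $\cZ_{\b a}=\sum_{\b\varepsilon,\b\xi}\phi_{\b\varepsilon}(\b\xi)\sigma(\b\xi-\b s(\b\varepsilon))q^{|\b\xi|^2/2}$. Call a function of one variable a \emph{step} if it is a multiple of $\sgn$ outside a bounded set. By \eqref{E:sigma}, on any lattice a product of steps in the $\xi_j$ equals the corresponding multiple of $\widetilde\sigma$, plus finitely many products of steps in which one factor is the indicator function of a point. Such a product lives on a rational hyperplane $\xi_j=b$. There we write $\b\xi=\b\xi_0+\b\xi'$, where $\b\xi_0$ is the (rational) point of the hyperplane nearest to the origin. Then $|\b\xi|^2=|\b\xi_0|^2+|\b\xi'|^2$, and the other factors are steps in the coordinates of $\b\xi'$. The first two claims follow by induction on the rank.

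For the last claim, expansion of $\det(M)$ along the row of a node shows that a common divisor of the determinants of two legs at that node divides $D$. So at most one of them equals two. As $r\ge2$, there are at most $\deg(v)-1$ legs at $v$, and we conclude that $|s_v(\b\varepsilon)|<\deg(v)-2$. On the support of $\phi_{\b\varepsilon}$ we have $|\ell_v|\ge\deg(v)-2$. Hence $\xi_v$ is nonzero there and has the sign of $\ell_v$.
\end{proof}

\subsection{Gauss sums}

Let $Q$ be a quadratic form from a finite abelian group $A$ to $\Q/\Z$, and let $A^\perp$ be the radical of its bilinear form. Then
\begin{equation}\label{E:Gauss}
\Big|\sum_{\mu\in A}e(Q(\mu))\Big|^2=|A|\sum_{\mu\in A^\perp}e(Q(\mu)).
\end{equation}
In particular, the Gauss sum is nonzero if $Q$ vanishes on $A^\perp$.

\section{Modular transformations and the proof of Theorem \ref{T:gen} (1)}\label{S:mod}

\subsection{A triangular transformation law}

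We use three types of modular forms $\vartheta_\alpha$ of weight $2-\kappa_\alpha$. Each is paired with a linear operator $L_\alpha$ that lowers the weight of data by $\kappa_\alpha$:
\[
\begin{array}{c|c|c}
\kappa_\alpha&\vartheta_\alpha(w)\text{ is a linear combination of}&L_\alpha\text{ sends rank and degree }(\rho,m)\text{ to}\\\hline
1/2&\sum_{n\in\Z}\psi(n)\,n\,e(\beta n^2w)&(\rho-1,m)\\
3/2&\sum_{n\in\Z}\psi(n)\,e(\beta n^2w)&(\rho-1,m-1)\\
2&1&(\rho,m-2)
\end{array}
\]
Here $\psi$ is periodic and $\beta\in\Q^+$. For $\gamma\in\Gamma$ with $c\ne0$, put $\varrho:=-\frac dc$ and
\[
\omega_\alpha(w):=\frac{\vartheta_\alpha(w)\,dw}{(-i(w-\tau))^{\kappa_\alpha}},\qquad
I_{\alpha_1\cdots\alpha_s}(\gamma;\tau):=(-1)^s\int_\varrho^{i\infty}\omega_{\alpha_1}(w_1)\int_{w_1}^{i\infty}\omega_{\alpha_2}(w_2)\cdots\int_{w_{s-1}}^{i\infty}\omega_{\alpha_s}(w_s),
\]
using principal branches and vertical paths. Forms of the first type are cusp forms, and those of the second type satisfy $\vartheta_\alpha(\varrho+iy)\ll1+y^{-1/2}$. The integrals therefore converge absolutely and are holomorphic for all $\tau\in\C$ with $\re(\tau)\ne\varrho$. For $c=0$ we set them equal to zero. Finally, let
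\[
T_\gamma(\tau):=1+\sum_{s\ge1}\ \sum_{\alpha_1,\dots,\alpha_s}I_{\alpha_1\cdots\alpha_s}(\gamma;\tau)\,L_{\alpha_s}\cdots L_{\alpha_1}.
\]
We call the products $L_{\alpha_s}\cdots L_{\alpha_1}$ \emph{words}.

\begin{proposition}\label{P:trans}
Every finite set of data lies in a finite-dimensional space $U$, freely spanned by data, with the following property. There are finitely many pairs $(\vartheta_\alpha,L_\alpha)$ as above, with $L_\alpha\in\operatorname{End}(U)$ and with the $\vartheta_\alpha$ of each type linearly independent, and there is a congruence subgroup $\Gamma$, such that
\begin{equation}\label{E:trans}
\Psi_u|_\kappa\gamma\,(\tau)=\Psi_{T_\gamma(\tau)u}(\tau)
\end{equation}
for all $u\in U$ of weight $\kappa$, all $\gamma\in\Gamma$, and all $\tau\in\HH$ with $c\re(\tau)+d\ne0$.
\end{proposition}

\begin{proof}
Fix a datum $u$ of rank $\rho$, degree $m$, and weight $\kappa$. We divide the proof into four steps.

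\emph{Step 1: the completion.} Consider the connected complex manifold of triples $(\tau,w,\zeta)$ with $\tau,w\in\HH$ and $\zeta^2=-i(w-\tau)\ne0$. Using the Euclidean measure of the inner product, define
\[
E_P(\b\xi):=\int_{\R^\rho}P(\b y)\sigma(\b y)e^{-\pi\langle\b y-\b\xi,\b y-\b\xi\rangle}d\b y,\qquad [P]_\zeta(\b\xi):=\zeta^{-m}E_P(\zeta\b\xi),
\]
\[
\widehat\Psi_u(\tau,w,\zeta):=\sum_{\b\xi}\chi(\b\xi)\,[P]_\zeta(\b\xi)\,q^{\frac12|\b\xi|^2}.
\]
The function $E_P$ is entire, and $[P]_{-\zeta}=(-1)^\rho[P]_\zeta$. For $\zeta>0$, and hence for $|\arg(\zeta)|<\frac\pi4$, the function $[P]_\zeta$ is the convolution of $P\sigma$ with $\zeta^\rho e^{-\pi\zeta^2|\b\xi|^2}$. In other words, $[P]_\zeta=\exp(\frac{\Delta}{4\pi\zeta^2})(P\sigma)$, where $\Delta$ is the Laplacian.

Let $V_j$ be the hyperplane $\xi_j=0$, and let $\b n_j$ be its unit normal pointing towards $\xi_j>0$. Write $\b\xi=y_j\b n_j+\b\xi^{(j)}$ with $\b\xi^{(j)}\in V_j$. Let $\sigma_j$ be the product of the signs of the remaining coordinates on $V_j$. Let $P^{j}$ and $P^{j}_*$ be the restrictions to $V_j$ of $P$ and of $\partial_{\b n_j}P$. As distributions, $\nabla\sigma=2\sum_j\b n_j\delta(y_j)\sigma_j(\b\xi^{(j)})$. Consequently
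\begin{align}
\nabla E_P(\b\xi)&=E_{\nabla P}(\b\xi)+2\sum_j\b n_je^{-\pi y_j^2}E_{P^j}\big(\b\xi^{(j)}\big),\label{E:grad}\\
\Delta(P\sigma)&=(\Delta P)\sigma+2\sum_j\left(\delta'(y_j)\otimes P^j\sigma_j+\delta(y_j)\otimes P^j_*\sigma_j\right).\label{E:Lap}
\end{align}
Integrate \eqref{E:grad} from $\b0$ to $\zeta\b\xi$. Induction on $\rho+m$ gives, for real $\b\xi$,
\[
E_P(\zeta\b\xi)\ll(1+|\zeta||\b\xi|)^{\rho+m}\max\left(1,e^{-\pi\re(\zeta^2)|\b\xi|^2}\right).
\]
The terms of $\widehat\Psi_u$ are thus bounded by a polynomial times $e^{-\pi\min(\im(\tau),\im(w))|\b\xi|^2}$, so $\widehat\Psi_u$ is holomorphic. As $\zeta\to\infty$ with $\arg(\zeta)\to0$, the convolution formula shows that $[P]_\zeta\to P\widetilde\sigma$ pointwise, with a uniform polynomial bound. For fixed $\tau$ we obtain
\begin{equation}\label{E:limit}
\widehat\Psi_u(\tau,w,\zeta)\to\Psi_u(\tau)\qquad(\zeta\to\infty,\ \arg(\zeta)\to0).
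\end{equation}

\emph{Step 2: the differential equation.} By \eqref{E:Lap},
\begin{equation}\label{E:dw}
\frac{\partial}{\partial w}[P]_\zeta(\b\xi)=\frac{i}{4\pi\zeta^4}[\Delta P]_\zeta(\b\xi)+\sum_je^{-\pi\zeta^2y_j^2}\left(-\frac{iy_j}{\zeta}[P^j]_\zeta+\frac i{2\pi\zeta^3}[P^j_*]_\zeta\right)\big(\b\xi^{(j)}\big).
\end{equation}
We have $e^{-\pi\zeta^2y_j^2}q^{y_j^2/2}=e^{\pi iwy_j^2}$. The splitting $V_j^\perp\oplus V_j$ is rational, so $\chi$ is a finite sum of products of periodic functions on the two summands. Hence $\frac\partial{\partial w}\widehat\Psi_u$ is a finite sum of terms $\vartheta(w)\zeta^{-2\kappa'}\widehat\Psi_{u'}$, where $\kappa'$, $\vartheta$, and the rank and degree of $u'$ are as in one row of the table. We repeat this for each $u'$. The process stops because $\rho+m$ decreases. Let $U$ be spanned by all data that occur, and choose a basis $\vartheta_\alpha$ for the span of the forms of each type. This defines operators $L_\alpha$ with
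\begin{equation}\label{E:ODE}
\frac\partial{\partial w}\widehat\Psi_u=\sum_\alpha\vartheta_\alpha(w)\zeta^{-2\kappa_\alpha}\widehat\Psi_{L_\alpha u}\qquad(u\in U).
\end{equation}

\emph{Step 3: modularity of the completion.} The group $\operatorname{SL}_2(\Z)$ acts on triples by
\[
\gamma(\tau,w,\zeta):=\left(\gamma\tau,\gamma w,\frac{\zeta}{\sqrt{c\tau+d}\sqrt{cw+d}}\right),
\]
with the same holomorphic branch in both roots. Let $\zeta':=\zeta/(\sqrt\tau\sqrt w)$. We claim that
\[
\int_{\R^\rho}[P]_\zeta(\b y)e^{\pi i\tau|\b y|^2-2\pi i\langle\b y,\b\xi\rangle}d\b y=(-i\tau)^{-\frac\rho2}\tau^{-m}[P]_{\zeta'}(\b\xi)\,e^{-\frac{\pi i}\tau|\b\xi|^2}.
\]
By analytic continuation we may take $\tau=iv$ and $\zeta>0$. Completing the square and convolving the two Gaussians turns the left side into $v^{-\rho/2}e^{-\pi|\b\xi|^2/v}[P]_{\eta}(\b\xi/\tau)$, where $\eta>0$ and $\eta^{-2}=\zeta^{-2}+v^{-1}$. The claim follows because $\eta=\tau\zeta'$.

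We may assume that $\chi$ is a function on $\Lambda^*/\Lambda$ for an even lattice $\Lambda$. By the claim and Poisson summation, the completions attached to the cosets of $\Lambda$ transform with weight $\kappa$ under the Weil representation of $\Lambda$. This representation is trivial on the metaplectic elements $(\gamma,j_\gamma)$ with $\gamma$ in a suitable principal congruence subgroup (see \cite[\S1]{Sh}). So there is a congruence subgroup $\Gamma$ such that
\begin{equation}\label{E:modhat}
\widehat\Psi_u(\gamma(\tau,w,\zeta))=j_\gamma(\tau)^{2\kappa}\,\widehat\Psi_u(\tau,w,\zeta)
\end{equation}
for all $\gamma\in\Gamma$ and all $u\in U$ of weight $\kappa$.

\emph{Step 4: integration between cusps.} For $c=0$, \eqref{E:trans} follows from \eqref{E:limit} and \eqref{E:modhat}. For $c\ne0$ put $w=\varrho+iy$ and let $\zeta$ be the principal root. It is continuous in $y>0$, since $\re(\tau)\ne\varrho$. As $y\to\infty$, we have $\widehat\Psi_u\to\Psi_u(\tau)$. As $y\to0$, the third entry of $\gamma(\tau,w,\zeta)$ is asymptotic to $\sgn(c\re(\tau)+d)/(|c|\sqrt y)$. Since $2\kappa\equiv\rho\pmod2$, equations \eqref{E:limit} and \eqref{E:modhat} show that $\widehat\Psi_u\to J_\gamma(\tau)^{-2\kappa}\Psi_u(\gamma\tau)$. On the other hand, \eqref{E:ODE} gives
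\[
\widehat\Psi_u(\tau,w,\zeta)=\Psi_u(\tau)-\sum_\alpha\int_w^{i\infty}\widehat\Psi_{L_\alpha u}\,\omega_\alpha.
\]
Iterating this identity and letting $y\to0$ proves \eqref{E:trans}.
\end{proof}

\subsection{Finite parts}

\begin{proof}[Proof of Theorem \ref{T:gen} \textnormal{(1)}]
Apply Proposition \ref{P:trans} to the data in Lemma \ref{L:decomp}. For $x\in\Q$ with $\lambda:=cx+d\ne0$, put $z:=\gamma\tau-\gamma x$. Then
\[
\tau-x=\frac{\lambda^2z}{1-c\lambda z},\qquad J_\gamma(\tau)^{2\kappa}=J_\gamma(x)^{2\kappa}(1-c\lambda z)^{-\kappa}.
\]
Let $u$ be a datum of weight $\kappa$ in $U$, and let $\nu\le0$ be an integer. Comparing coefficients of $z^\nu$ in $\Psi_u(\gamma\tau)=J_\gamma(\tau)^{2\kappa}\Psi_{T_\gamma(\tau)u}(\tau)$ gives
\begin{equation}\label{E:coef}
C_\nu(u)|_{\kappa+2\nu}\gamma-C_\nu(u)\in\sum_{\nu'<\nu}\C(x)\,C_{\nu'}(u)+\sum_{L}\sum_{\nu'\le\nu}\cO\,C_{\nu'}(Lu).
\end{equation}
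Here $\nu'$ runs through integers and $L$ through nonempty words. If $L$ preserves the rank, then it is a power of the operator with $\kappa_\alpha=2$. Its iterated integral is then a multiple of a power of $(\varrho-\tau)^{-1}$, so its coefficients in \eqref{E:coef} lie in $\C(x)$.

In rank zero the $C_\nu(u)$ are constant. For $\rho\ge1$, order the finitely many nonzero $C_\nu(u)$ with $u$ of rank $\rho$ first by degree and then by $\nu$. By \eqref{E:coef} and induction on $\rho$, they form a chain of depth at most $\rho$.

If all data have degree zero, then every nonempty word lowers the rank. Moreover, $C_\nu(u)\neq0$ implies $\rho+\nu\ge\frac\rho2$. Induction on $\rho+\nu$ in \eqref{E:coef} then shows that $C_\nu(u)$ has weight $\frac\rho2+2\nu$ and depth at most $\rho+\nu$.

Finally, the finite part of $q^c\Psi_u$ is an $\cO$-linear combination of the $C_\nu(u)$ with integral $\nu\le0$. By Lemma \ref{L:decomp}, $f_{\b a}-C_0(u_{\b a})$ lies in $\cM_{r-1}$, and it lies in $\cP_{r-1}$ if all nodes have degree three. The theorem follows.
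\end{proof}

\section{Radial limits and the proofs of Theorem \ref{T:uni} (1) and Theorem \ref{T:gen} (2)}

We write the series near a rational point as a finite sum of Gaussian integrals, and we then integrate out one vertex at a time. A similar integral appears in \cite{MM}. The idea of pruning the tree was used at the points $\frac1k$ in \cite{Mu1}.

\subsection{A Gaussian integral}

Let $Y(\tau)$ be the sum in \eqref{E:Zhat} without the power of $q$ in front. To prove that $\cZ_{\b a}$ is regular at $x$, it suffices to show that $Y(x+it)$ has an asymptotic expansion in $\C[[t]]$. Put $K_v(z):=(2i\sin(\pi z))^{2-\deg(v)}$ and
\[
\mathbb E(f):=2^{-N}\sum_{\b\varepsilon\in\{\pm1\}^N}\int_{\R^N+i\b\varepsilon}f(\b y)\sqrt{2^{-N}D}\,e^{-\frac\pi2\b y^TM\b y}\,d\b y.
\]

\begin{lemma}\label{L:integral}
For $\b\eta\in\R^N$ and $t>0$, we have
\[
\sum_{\b\ell\in\b\delta+2\Z^N}F(\b\ell)e^{-\pi i\b\ell^T\b\eta}e^{-\frac{\pi t}2\b\ell^TM^{-1}\b\ell}=\mathbb E\Big(\prod_vK_v\big(\eta_v+\sqrt t\,y_v\big)\Big).
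\]
The asymptotic expansion as $t\to0^+$ is obtained by replacing each $K_v$ with its Laurent series at $\eta_v$ and integrating termwise.
\end{lemma}

\begin{proof}
In each of the half-planes $\pm\im(z)>0$, the function $K_v$ is an absolutely convergent series in the $e^{-\pi imz}$. The average of the two coefficients is $F_v(m)$. Termwise integration gives the identity. For $|\im(y)|=1$ and $t\le1$, the function $K_v(\eta_v+\sqrt ty)$ differs from the terms of degree less than $n\ge0$ in its Laurent series by $O(t^{-\deg(v)/2}|\sqrt ty|^n)$. This is Taylor's theorem if $|\sqrt ty|$ is small, and otherwise it follows from $K_v(\eta_v+\sqrt ty)\ll t^{-\deg(v)/2}$. Since $n$ is arbitrary, the second claim follows.
\end{proof}

Fix $x=\frac hk$. For $\b\ell\in\b\delta+2\Z^N$, let $g(\b\ell):=e(\frac x4\b\ell^TM^{-1}\b\ell)$ if $\b\ell\in\b a+2M\Z^N$, and $g(\b\ell):=0$ otherwise. Then
\begin{equation}\label{E:Y}
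Y(x+it)=\sum_{\b\ell\in\b\delta+2\Z^N}F(\b\ell)g(\b\ell)e^{-\frac{\pi t}2\b\ell^TM^{-1}\b\ell}.
\end{equation}
To use Lemma \ref{L:integral} we need the finite Fourier expansion of $g$.

\begin{lemma}\label{L:Fourier}
Let $h$ be odd and $h\overline h\equiv1\pmod{4k}$. Assume one of the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $D=1$. In this case put $A_v:=\Z/2k\Z$.
\item We have $\b a=M\b b$ with $\b b\in\Z^N$, and $4D\mid k$. In this case put $A_v:=(b_v+2\Z)/2k\Z$.
\end{enumerate}
Then $g(\b\ell)$ is a constant multiple of
\[
S(\b\ell):=\sum_{\b\mu\in\prod_vA_v}e\left(-\frac{\overline h\,\b\mu^TM\b\mu+2\b\ell^T\b\mu}{4k}\right).
\]
\end{lemma}

\begin{proof}
Let $\b\ell\in\b a+2M\Z^N$. Then $\b n:=M^{-1}\b\ell$ is integral, and the substitution $\b\mu\mapsto\b\mu-h\b n$ gives $S(\b\ell)=S_0\,g(\b\ell)$. In the two cases
\[
S_0=\sum_{\b\mu\in(\Z/2k\Z)^N}e\left(-\frac{\overline h\b\mu^TM\b\mu}{4k}\right)\qquad\text{and}\qquad S_0=\sum_{\b\mu\in(\Z/k\Z)^N}e\left(-\frac{\overline h\b\mu^TM\b\mu}{k}\right),
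\]
respectively. In case (i) the radical is trivial. In case (ii) it consists of the vectors $\b\mu=\frac k2M^{-1}\b m$ with $\b m\in\Z^N$, and for these $\frac1k\b\mu^TM\b\mu=\frac k4\b m^TM^{-1}\b m\in\Z$. Thus $S_0\ne0$ by \eqref{E:Gauss}.

In case (i) there are no other $\b\ell$. In case (ii), let $\b e_v$ be a standard basis vector. The shift $\b\mu\mapsto\b\mu+kM^{-1}\b e_v$ permutes the terms of $S(\b\ell)$ and multiplies each of them by $e(\frac12(\b b-M^{-1}\b\ell)_v)$. Hence $S(\b\ell)=0$ unless $\b\ell\in\b a+2M\Z^N$.
\end{proof}

\subsection{Cancellation of the poles}

\begin{proposition}\label{P:prune}
Under the assumptions of Lemma \ref{L:Fourier}, $\cZ_{\b a}$ is regular at $\frac hk$.
\end{proposition}

\begin{proof}
By \eqref{E:Y} and Lemmas \ref{L:integral} and \ref{L:Fourier}, $Y(x+it)$ is a constant multiple of
\begin{equation}\label{E:prune}
\sum_{\b\mu\in\prod_v A_v}e\left(-\frac{\overline h\b\mu^TM\b\mu}{4k}\right)\mathbb E\Big(\prod_vK_v\left(\frac{\mu_v}k+z_v\right)\Big),\qquad z_v:=\sqrt t\,y_v.
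\end{equation}
We may treat each $K_v$ as a formal Laurent series in $z_v$. Each power of $\sqrt t$ then involves only finitely many terms.

Choose a root of $G$, and let $v'$ be the parent of $v$. If $v$ is the root, put $\mu_{v'}:=y_{v'}:=0$. Completing squares from the leaves inwards gives numbers $\beta_v>0$ with
\[
\b y^TM\b y=\sum_v\beta_v\left(y_v-\frac{y_{v'}}{\beta_v}\right)^2,\qquad\text{while}\qquad\b\mu^TM\b\mu=\sum_v\left(m_{vv}\mu_v^2-2\mu_v\mu_{v'}\right).
\]
Let $f\in\C[[z,t]]$. The integral of $f(z_v)$ against the normalized Gaussian factor of $v$, along any horizontal line, is $(H_vf)(z_{v'})$, where
\[
(H_vf)(z):=\left(\exp\left(\frac t{2\pi\beta_v}\frac{\partial^2}{\partial z^2}\right)f\right)\left(\frac z{\beta_v}\right).
\]
The operator $H_v$ preserves $\C[[z,t]]$ and commutes with $z\mapsto-z$. Starting at the leaves, define
\begin{align*}
\Phi_v(\mu,z)&:=K_v\left(\frac\mu k+z\right)\prod_{j:\,j'=v}\Omega_j(\mu,z),\\
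\Omega_v(\mu',z)&:=\sum_{\mu\in A_v}e\left(-\frac{\overline h(m_{vv}\mu^2-2\mu\mu')}{4k}\right)\big(H_v\Phi_v(\mu,\cdot)\big)(z)
\end{align*}
for $\mu,\mu'\in\Z/2k\Z$. We claim that for every $v$ other than the root, $\Phi_v$ and $\Omega_v$ take values in $\C[[z,t]]$ and are odd under $(\mu,z)\mapsto(-\mu,-z)$.

Assume this for the $\deg(v)-1$ children $j$ of $v$. The factor $K_v(\frac\mu k+z)$ can have a pole at $z=0$ only if $k\mid\mu$, and the pole then has order $\deg(v)-2$. In that case $\mu=-\mu$ in $\Z/2k\Z$. So each $\Omega_j(\mu,z)$ is odd in $z$, and their product is divisible by $z^{\deg(v)-1}$. Thus $\Phi_v$ has no pole. Its parity is $(-1)^{\deg(v)}(-1)^{\deg(v)-1}=-1$. Since $A_v=-A_v$, the claim for $\Omega_v$ follows.

The root has $\deg(v)$ children, so $\Phi_v$ has no pole there either. By Fubini's theorem, the expansion of \eqref{E:prune} is $\Omega_v(0,0)$ for the root $v$, and this lies in $\C[[t]]$.
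\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uni} \textnormal{(1)}]
Proposition \ref{P:prune} gives regularity at $\frac hk$ for odd $h$. If $h$ is even, then $h+k$ is odd, and $Y(\tau+1)$ is a nonzero constant multiple of $Y(\tau)$. So $\cZ_{\b a}$ is regular on all of $\Q$. Now apply Theorem \ref{T:gen} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen} \textnormal{(2)}]
The case $\b a\in M\Z^N$ is Proposition \ref{P:prune}. Let $D$ be odd and $k\equiv2\pmod4$. Put $p:=\frac{Dk}2$, which is odd, and $\b n:=pM^{-1}\b e_v\in\frac k2\Z^N$. Then
\[
g(\b\ell+2p\b e_v)=e\left(\tfrac hk\left(\b n^TM\b n+\b n^T\b\ell\right)\right)g(\b\ell).
\]
The integer $\b n^TM\b n+\b n^T\b\ell$ is divisible by $\frac k2$. Modulo $2$ it equals $\sum_jn_j(m_{jj}-\deg(j))=\b n^TM(1,\dots,1)^T=p$, so it is odd. Hence $g(\b\ell+2p\b e_v)=-g(\b\ell)$ for every $v$. It follows that $g$ is a linear combination of exponentials $e^{-\pi i\b\ell^T\b\eta}$ in which no $\eta_v$ is an integer. No poles then occur in Lemma \ref{L:integral}. The odd moments of the Gaussian vanish, so the expansion lies in $\C[[t]]$.

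The conditions $k\equiv2\pmod4$ and $4D\mid k$ both define quantum sets for $\Gamma\cap\Gamma_0(4D)$. The last statement therefore follows from Theorem \ref{T:gen} (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Z}]
By \eqref{E:Zsum}, the function in question is a sum of terms $\cZ_{\b a}(2\tau)$ with $\b a\in M\Z^N$. These are regular at $\frac hk$ if $8D\mid k$. Section \ref{S:mod} applies to them after doubling the inner products.
\end{proof}

We also need to know that one of the expansions is nonzero.

\begin{lemma}\label{L:nonzero}
If $D=1$, then $\cZ_{\b a}(it)\sim Ct$ as $t\to0^+$, with $C\ne0$.
\end{lemma}

\begin{proof}
We have $\sum_v(2-\deg(v))=2$. Lemma \ref{L:integral} with $\b\eta=\b0$ thus gives $C=(2\pi i)^2\,\mathbb E(\prod_vy_v^{2-\deg(v)})$. Integrate from the leaves inwards. At each vertex other than the root the integrand is a positive multiple of $y_v$, and its integral is a positive multiple of $y_{v'}$. At the root the integrand is a positive multiple of $y_v^2$, whose integral is positive.
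\end{proof}

\section{Lower bounds for the depth and the proof of Theorem \ref{T:uni} (2) and (3)}

We keep the notation of Proposition \ref{P:trans}, which remains valid if $\Gamma$ is replaced with a subgroup of finite index. We show that the $L_\alpha$ preserve regularity, and that a regular element with nonzero expansions can be lowered all the way to a nonzero constant. We then show that each step that lowers the rank also lowers the depth.

\subsection{Rigidity of the transformation law}

Let $\cR$ be the ring of functions that are real-analytic on a dense open subset of $\R$, or else the ring of functions that are continuous on such a set. Two functions are identified if they agree on a dense open set. The results of this subsection hold for both rings.

\begin{lemma}\label{L:cob}
\begin{enumerate}
\item The only $\Gamma$-stable ideals of $\cR$ are $0$ and $\cR$.
\item Let $\kappa\in\frac12\Z$, $g\in\cR$, and $c_\alpha\in\C$. Suppose that $g|_\kappa\gamma-g=\sum_{\kappa_\alpha=\kappa}c_\alpha I_\alpha(\gamma;\cdot)$ for all $\gamma\in\Gamma$. Then all $c_\alpha$ vanish, $g$ is constant, and $g=0$ unless $\kappa=0$.
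\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero ideal contains the indicator function of an open interval. Every $\Gamma$-orbit in the compact space $\mathbb P^1(\R)$ is dense, so finitely many translates of this interval cover it. The sum of their indicator functions is a unit.

(2) Taking $c=0$ shows that $g$ is periodic. Choose $\gamma$ with $c\ne0$ such that $g$ is continuous near $\varrho=\gamma^{-1}\infty$, and such that $g(\varrho)\ne0$ if $g\ne0$. Put $\vartheta:=\sum c_\alpha\vartheta_\alpha$ and $I:=\sum c_\alpha I_\alpha(\gamma;\cdot)$. Both are zero if $\kappa\le0$. We have
\[
g(\gamma x)=J_\gamma(x)^{2\kappa}\big(g(x)+I(x)\big).
\]
The right side is continuous on an interval $(\varrho-\varepsilon,\varrho)$, which $\gamma$ maps onto a half-line. So $g$ is represented by a continuous periodic function on $\R$.

Now let $x\to\varrho^-$, so that $\gamma x\to\infty$. If $\kappa<0$ and $g\neq0$, then $g$ is unbounded, which is impossible. If $\kappa=0$, then $g$ has a limit at infinity and is therefore constant. If $\kappa>0$, then $|x-\varrho|^\kappa I(x)\to0$ by dominated convergence, with majorant $|\vartheta(\varrho+iy)|\min(1,y^{-\kappa})$. Thus $g$ tends to zero at infinity, whence $g=0$ and $I=0$. By analytic continuation, for all $s>0$,
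\[
0=\int_0^\infty\frac{\vartheta(\varrho+iy)}{(y+s)^\kappa}\,dy=\frac1{\Gamma(\kappa)}\int_0^\infty e^{-st}t^{\kappa-1}\int_0^\infty e^{-ty}\vartheta(\varrho+iy)\,dy\,dt.
\]
The Laplace transform is injective, so $\vartheta=0$. By linear independence, all $c_\alpha$ vanish.
\end{proof}

By a \emph{module} we mean an $\cR$-module with an additive right action $f\mapsto f\circ\gamma$ of $\Gamma$ such that $(gf)\circ\gamma=(g\circ\gamma)(f\circ\gamma)$ for $g\in\cR$. An element $f$ is \emph{modular of weight $\kappa$} if $f|_\kappa\gamma=f$ for all $\gamma$. By Lemma \ref{L:cob} (1), a nonzero element of this kind generates a simple module $\cR(\kappa)$, which is free of rank one. By Lemma \ref{L:cob} (2), the $\cR(\kappa)$ are pairwise non-isomorphic.

A subspace of $U$ is \emph{stable} if it is the sum of its weight components and is preserved by all $L_\alpha$. Let $W$ be a quotient of two stable subspaces. A \emph{realization} of $W$ is an $\cR$-linear map $\phi$ from $\cR\otimes W$ to a module such that $\phi(u)|_\kappa\gamma=\phi(T_\gamma u)$ for all $u\in W$ of weight $\kappa$. For $s\in\cR\otimes W$ with weight components $s_\lambda$, we then have
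\[
\phi(s)|_\kappa\gamma=\phi(s\|_\kappa\gamma),\qquad\text{where}\qquad s\|_\kappa\gamma:=T_\gamma\sum_\lambda s_\lambda|_{\kappa-\lambda}\gamma.
\]
The next lemma plays the role of the linear independence of iterated integrals (compare \cite{Ch}).

\begin{lemma}\label{L:rigid}
\begin{enumerate}
\item If $s\|_\kappa\gamma=s$ for all $\gamma\in\Gamma$, then $s$ lies in $W$, has weight $\kappa$, and is annihilated by all $L_\alpha$.
\item The kernel of any realization is $\cR\otimes W'$ for a stable subspace $W'\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\ne0$. Its component $s_\lambda$ of highest weight satisfies $s_\lambda|_{\kappa-\lambda}\gamma=s_\lambda$. By Lemma \ref{L:cob} (2), it is constant and $\lambda=\kappa$. Now let $\lambda<\kappa$. Assume by descending induction that $s_{\lambda'}=0$ for $\lambda<\lambda'<\kappa$, and that $L_\alpha s_\kappa=0$ whenever $\kappa_\alpha<\kappa-\lambda$. The component of weight $\lambda$ of the hypothesis then reads
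\[
s_\lambda|_{\kappa-\lambda}\gamma-s_\lambda=-\sum_{\kappa_\alpha=\kappa-\lambda}I_\alpha(\gamma;\cdot)\,L_\alpha s_\kappa.
\]
Lemma \ref{L:cob} (2), applied to each coordinate, shows that $s_\lambda$ and these $L_\alpha s_\kappa$ vanish.

(2) Divide $W$ by the largest stable subspace on which $\phi$ vanishes. We must then show that $\phi$ is injective. Let $W_1$ be a maximal stable subspace such that $\phi$ is injective on $\cR\otimes W_1$, and suppose that $W_1\ne W$. Choose a homogeneous $u\notin W_1$ of least weight $\kappa$. Then all $L_\alpha u$ lie in $W_1$, so $\phi(u)$ is modular modulo $\phi(\cR\otimes W_1)$. The ideal
\[
\{g\in\cR:g\phi(u)\in\phi(\cR\otimes W_1)\}
\]
is therefore $\Gamma$-stable. It is nonzero by the maximality of $W_1$, and hence it contains $1$. So $\phi(s)=0$ for some $s\in u+\cR\otimes W_1$. Now $s\|_\kappa\gamma-s$ lies both in $\cR\otimes W_1$ and in the kernel, so it is zero. By (1), $\C s$ is a nonzero stable subspace on which $\phi$ vanishes. This is a contradiction.
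\end{proof}

\subsection{Regular elements}

Fix a quantum set $\cS$. Call $u\in U$ \emph{regular} if the expansion of $\Psi_u$ at every $x\in\cS$ lies in $\C[[\tau-x]]$. Call it \emph{null} if all of these expansions vanish.

\begin{lemma}\label{L:descend}
The regular elements form a stable subspace of $U$, and so do the null elements. If $u$ is regular and not null, then there are a weight component $u_\lambda$ of $u$ and a word $L$, possibly empty, such that $Lu_\lambda$ has weight zero and $\Psi_{Lu_\lambda}$ is a nonzero constant.
\end{lemma}

\begin{proof}
Take the real-analytic ring $\cR$. Consider families of formal Laurent series in $(\tau-x)^{1/2}$ indexed by $x\in\cS$, and identify two families if they agree for all $x$ in a dense open set. They form a module, in which $\cR$ acts through Taylor series and $\Gamma$ acts by substitution. By \eqref{E:trans}, the asymptotic expansions define a realization of $U$. By Lemma \ref{L:rigid} (2), the elements whose expansions vanish on a dense open set form a stable subspace $U'$. One dense open set serves for all of $U'$, because $U'$ has finite dimension. Every $\Gamma$-orbit in $\cS$ meets this set, so \eqref{E:trans} shows that $U'$ is exactly the space of null elements. For regular elements we argue in the same way, after dividing by the submodule of families of power series in $\tau-x$.

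Among the elements $Lu_\lambda$ that are not null, choose one, say $u'$, of least weight $\kappa\ge0$. All $L_\alpha u'$ are null. By \eqref{E:trans}, $\Psi_{u'}|_\kappa\gamma$ and $\Psi_{u'}$ therefore have the same expansions. Choose $x\in\cS$ at which
\[
\Psi_{u'}\sim Az^\nu+A'z^{\nu+1}+\cdots,\qquad z:=\tau-x,\quad A\ne0.
\]
Here $\nu\ge0$, since $u'$ is regular. Take a unipotent $\gamma\ne1$ in $\Gamma$ that fixes $x$. Then $c\ne0$, $c\tau+d=1+cz$, and $\gamma\tau-x=\frac z{1+cz}$. Hence
\[
\Psi_{u'}|_\kappa\gamma\sim\pm\left(Az^\nu+(A'-c(\kappa+\nu)A)z^{\nu+1}+\cdots\right).
\]
It follows that $\kappa+\nu=0$, so $\kappa=0$. Thus $\Psi_{u'}$ is a constant, and it is nonzero because $u'$ is not null.
\end{proof}

From now on $\cR$ is the continuous ring. Let $\mathcal F$ be the module of functions $\cS\to\C$, identified if they agree on a dense open set. Define submodules $\cP_j^*\subset\cM_j^*$ of $\mathcal F$ as in Section \ref{S:QMF}, with $\cR$ in place of $\cO$, and put $\cP_{-1}^*:=\cM_{-1}^*:=0$. They contain the images of $\cP_j$ and $\cM_j$, respectively. Let $W$ be the space of regular elements. By \eqref{E:trans}, the radial limit $\phi(u):=C_0(u)$ is a realization of $W$ in $\mathcal F$. By Lemma \ref{L:rigid} (2), there are stable subspaces $W_j$ and $W_j'$ of $W$ with
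\[
\phi^{-1}(\cM_j^*)=\cR\otimes W_j,\qquad\phi^{-1}(\cP_j^*)=\cR\otimes W_j'.
\]

\begin{lemma}\label{L:depth}
Let $j\ge0$. Then $L_\alpha W_j'\subset W_{j-1}'$ for all $\alpha$, and $L_\alpha W_j\subset W_{j-1}$ if $\kappa_\alpha\in\{\frac12,\frac32\}$.
\end{lemma}

\begin{proof}
The map $\phi$ identifies $\cR\otimes(W_j'/W_{j-1}')$ with a submodule of $\cP_j^*/\cP_{j-1}^*$. The latter is a sum of simple modules $\cR(\kappa)$, so the submodule is such a sum as well. It is thus spanned by modular elements, and the first claim follows from Lemma \ref{L:rigid} (1).

Similarly, $X:=\cR\otimes(W_j/W_{j-1})$ is a finitely generated submodule of $\cM_j^*/\cM_{j-1}^*$. It lies in $X_0+X_1$, where $X_i$ is spanned by finitely many chains with weights in $\frac i2+\Z$. The module $X_i$ has finite length, and its composition factors are of the form $\cR(\kappa)$ with $\kappa\in\frac i2+\Z$. Since $X_0$ and $X_1$ have no composition factor in common, we have $X=(X\cap X_0)\oplus(X\cap X_1)$. Lemma \ref{L:rigid} (2), applied to the quotient by $X\cap X_i$, gives $X\cap X_i=\cR\otimes W^{(i)}$ with $W^{(i)}$ stable. Filtering by weight shows that each weight $\kappa$ occurring in $W^{(i)}$ contributes a composition factor $\cR(\kappa)$. So all of these weights lie in $\frac i2+\Z$. An operator that lowers weights by $\frac12$ or $\frac32$ and preserves $W^{(i)}$ must therefore vanish on it.
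\end{proof}

\subsection{Application to plumbing graphs}

We first record what \eqref{E:dw} says for stars.

\begin{lemma}\label{L:star}
Let $G$ be a reduced unimodular $n$-leg star, and write $u_{\b a}=u^{(0)}+\dots+u^{(n-3)}$ with $u^{(m)}$ of degree $m$. Let $m\in\{n-3,n-4\}$ and $m\ge0$. Then there is a word $L$ of length $\lfloor\frac m2\rfloor+1$ such that $Lu^{(m)}$ has weight zero and $\Psi_{Lu^{(m)}}\ne0$.
\end{lemma}

\begin{proof}
The datum $u^{(m)}$ is given by $\xi^m$ and a periodic function $\chi_m$. Since $D=1$, the only condition on $\ell_v$ is its parity. Up to nonzero factors we thus have
\[
\chi_{n-3}(\xi)=\sum_{\b\varepsilon}\varepsilon_1\cdots\varepsilon_n,\qquad\chi_{n-4}(\xi)=\sum_{\b\varepsilon}\varepsilon_1\cdots\varepsilon_n\,s_v(\b\varepsilon),
\]
where both sums run over the $\b\varepsilon$ with $\xi\in n+s_v(\b\varepsilon)+2\Z$. So $\chi_m$ has parity $(-1)^{m+1}$. Put $\Pi(z):=\prod_i\sin(\frac z{p_i})$. The sums $\sum_{\xi\bmod2}\chi_m(\xi)e^{\pi i\xi}$ are nonzero multiples of $\Pi(\pi)$ and $\Pi'(\pi)$, respectively. Both numbers are positive, because all $p_i\ge2$ and at most one $p_i$ equals two. Hence $\chi_m\ne0$.

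By \eqref{E:dw}, applying the operator with $\kappa_\alpha=2$ exactly $\lfloor\frac m2\rfloor$ times replaces $\xi^m$ with a nonzero multiple of $\xi^{m_0}$, where $m_0\in\{0,1\}$ has the parity of $m$. Call the result $u$. Again by \eqref{E:dw}, $\sum_\alpha\vartheta_\alpha(w)\Psi_{L_\alpha u}$ is a nonzero multiple of $\sum_\xi\chi_m(\xi)\xi^{1-m_0}e^{\pi iw|\xi|^2}$. This series is nonzero by the parity of $\chi_m$. So some $\Psi_{L_\alpha u}$ is a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uni} \textnormal{(2)}]
By Lemma \ref{L:decomp}, $\cZ_{\b a}-\Psi_{u_{\b a}}$ is zero if $r\ge2$, and it is a finite sum of powers of $q$ if $r=1$. By part (1), $u_{\b a}$ is regular on $\Q$, and $f_{\b a}-\phi(u_{\b a})\in\cO$.

There are a weight component $u$ of $u_{\b a}$ and a word $L$ such that $Lu$ has weight zero and $\Psi_{Lu}$ is a nonzero constant. For $r\ge2$ this follows from Lemma \ref{L:nonzero} and Lemma \ref{L:descend} with $\cS=\Q$. For $r=1$ it is Lemma \ref{L:star}. Since $L$ lowers the rank from $r$ to $0$, exactly $r$ of its letters have $\kappa_\alpha\in\{\frac12,\frac32\}$.

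Now suppose that $f_{\b a}\in\cM_{r-1}^*$ for some group and some quantum set. We may assume that the group lies in that of Proposition \ref{P:trans}. Then $u_{\b a}\in W_{r-1}$, and so $u\in W_{r-1}$. Lemma \ref{L:depth} gives $Lu\in W_{-1}$, that is, $\phi(Lu)=0$. But $\phi(Lu)$ is a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uni} \textnormal{(3)}]
The case $n=3$ is contained in parts (1) and (2). Let $n\ge4$ and $j:=\lfloor\frac n2\rfloor-1\ge1$. By Lemma \ref{L:descend}, the $u^{(m)}$ and their images under all words are regular. Words of length greater than $\lfloor\frac m2\rfloor+1$ annihilate $u^{(m)}$, and those of that length take it to weight zero. So \eqref{E:trans} shows inductively that $\phi(u^{(m)})$ has weight $m+\frac12$ and depth at most $\lfloor\frac m2\rfloor+1$. It follows that $f_{\b a}|_{n-5/2}\gamma-f_{\b a}\in\cP_j$. Hence $f_{\b a}$ has weight $n-\frac52$ and depth at most $j+1$.

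Suppose that $f_{\b a}$ has some weight $\kappa$ and depth at most $j$. Then $\phi(u_{\b a})$ is modular in $\mathcal F/\cP_{j-1}^*$. By Lemma \ref{L:rigid} (1), the image of $u_{\b a}$ in $W/W_{j-1}'$ is homogeneous. So $u^{(n-3)}$ or $u^{(n-4)}$ lies in $W_{j-1}'$. By Lemma \ref{L:depth}, every word of length at least $j$ sends that element into the kernel of $\phi$. This contradicts Lemma \ref{L:star}.
\end{proof}

\section{Examples with empty quantum set and the proof of Theorem \ref{T:gen} (3)}

In both examples we write $\b\ell=\b a+2M\b n$ and use \eqref{E:nodes}. The label of a vertex $v$ is $m_{vv}$.

\subsection{An {\tt H}-graph}

Take two adjacent nodes $1$ and $2$ with label $3$, and attach two leaves with label $2$ to each. Then $B=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, so $M$ is positive definite with $D=48$. Let $\b a$ be $-1$ at the nodes and $1$ at the leaves.

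\begin{proposition}\label{P:H}
With $Q(\b n):=n_1^2-n_1n_2+n_2^2$, we have
\[
\cZ_{\b a}(\tau)=\frac13-\frac1{12}\sum_{\b n\in\Z^2}q^{2Q(\b n)}.
\]
For every $x\in\Q$, we have $|\cZ_{\b a}(x+it)|\asymp t^{-1}$ as $t\to0^+$.
\end{proposition}

\begin{proof}
At a leaf $i\to v$, the condition $\ell_i=1+4n_i-2n_v=\pm1$ forces $n_i=\lfloor\frac{n_v}2\rfloor$ and $\ell_i=(-1)^{n_v}$. Put $m_1:=2n_1-n_2$ and $m_2:=2n_2-n_1$. Then $\ell_v=2m_v-(-1)^{n_v}$ and $\xi_v=2m_v$, so
\[
\cZ_{\b a}(\tau)=\frac14\sum_{\b n\in\Z^2}\sgn(\ell_1)\sgn(\ell_2)\,q^{2Q(\b n)}.
\]
The origin contributes $\frac14$. The other terms with $m_1m_2=0$ cancel under $\b n\mapsto-\b n$. For $\b n\ne\b0$ we may therefore replace the sign with $\sgn(m_1m_2)$. The map $(n_1,n_2)\mapsto(n_2-n_1,-n_1)$ has order three, preserves $Q$, and permutes $m_1$, $m_2$, and $m_3:=-m_1-m_2$ cyclically. For $\b n\ne\b0$,
\[
\sgn(m_1m_2)+\sgn(m_2m_3)+\sgn(m_3m_1)=-1.
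\]
This proves the formula.

Let $2x=\frac hk$. By Riemann sums, $t\,\cZ_{\b a}(x+it)$ tends to a nonzero multiple of $\sum_{\b n\bmod k}e(\frac hkQ(\b n))$. The radical of this Gauss sum is trivial if $3\nmid k$. If $3\mid k$, then it consists of the vectors $\b n=kB^{-1}\b j$ with $\b j\in\Z^2$, and for these $\frac1kQ(\b n)=\frac k3(j_1^2+j_1j_2+j_2^2)\in\Z$. By \eqref{E:Gauss}, the sum never vanishes.
\end{proof}

\subsection{A $7$-leg star graph}

Take a node $0$ with label $4$. Attach four leaves with label $2$, two leaves with label $3$, and one leg consisting of two vertices with label $2$. Then $B=4-2-\frac23-\frac23=\frac23$, so $M$ is positive definite. Let $\b a$ be $-3$ at the node, $0$ at the vertex of degree two, and $1$ at the leaves.

\begin{proposition}\label{P:7}
With $s_j:=1+2(-1)^j$ and a constant $C\ne0$, we have
\[
\cZ_{\b a}(\tau)=C\sum_{j\ge1}s_j\,j\left(16j^2+s_j^2-5\right)q^{6j^2}.
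\]
For every $x\in\Q$, we have $|\cZ_{\b a}(x+it)|\asymp t^{-2}$ as $t\to0^+$.
\end{proposition}

\begin{proof}
At a leaf with label $3$, the condition $\ell_i=1+6n_i-2n_0=\pm1$ requires $n_0\equiv0,1\pmod3$. On the long leg, let $1$ be the inner vertex and $2$ the leaf. Then $\ell_1=0$ means $n_2=2n_1-n_0$, and $\ell_2=1+6n_1-4n_0=\pm1$ requires $n_0\equiv0,2\pmod3$. Hence $n_0=3j$, and $\ell_i=1$ at these three leaves. At the other four leaves $\ell_i=(-1)^j$, as in the previous proof. Each $j\in\Z$ determines $\b n$ uniquely, and we find $\ell_0=4j-s_j$ and $\xi=4j$. The term $j=0$ vanishes because $P_7(-3)=0$. As $P_7$ is even,
\[
\cZ_{\b a}(\tau)=-\frac12\sum_{j\ge1}\big(P_7(4j-s_j)-P_7(4j+s_j)\big)q^{6j^2}.
\]
The formula follows, since $P_7(m)$ is a nonzero multiple of $m^4-10m^2+9$.

For $y\in\Q$, let $\mathcal G(y)$ be the mean value of the periodic sequence $e(yj^2)$. By Riemann sums, $t^2\cZ_{\b a}(x+it)$ tends to a nonzero multiple of $\mathcal G(y)+2\mathcal G(y+\frac12)$, where $y:=6x$. By \eqref{E:Gauss}, $|\mathcal G(y)|$ depends only on the denominator $k$ of $y$, and it is zero exactly when $k\equiv2\pmod4$. If $4\nmid k$, then exactly one of $\mathcal G(y)$ and $\mathcal G(y+\frac12)$ vanishes. If $4\mid k$, then they have the same nonzero absolute value. The limit is nonzero in both cases.
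\end{proof}

Propositions \ref{P:H} and \ref{P:7} prove Theorem \ref{T:gen} (3).

\section{Conclusion and future work}

\begin{enumerate}
\item For a reduced unimodular tree, the nodes correspond to the Seifert pieces of the JSJ decomposition \cite{EN}. By Theorem \ref{T:uni}, the number of these pieces can be read off from the radial limits of $\widehat Z_{\b a}$. Some hypothesis on $M$ is needed for this, since the finite part in Proposition \ref{P:H} is the constant $\frac13$.

\item Suppose that $G$ is reduced, $r\ge2$, and $D$ is odd. Lemmas \ref{L:decomp}, \ref{L:descend}, and \ref{L:depth} apply on the set $k\equiv2\pmod4$. They show that either all expansions of $\cZ_{\b a}$ on this set vanish, or the depth is exactly $r$. We have not determined for which $\b a$ the first case occurs.

\item By Theorem \ref{T:gen} (2), an empty quantum set requires an even determinant and a class $\b a$ that is not self-conjugate. We do not have a complete list of the pairs $(M,\b a)$ for which it occurs. We have also made no attempt to find the largest possible group $\Gamma$.
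\end{enumerate}

\end{document}
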